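\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\card}{card}
\renewcommand{\epsilon}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[Maximum norm stability of ADI schemes]{Maximum norm stability of alternating direction schemes in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

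\begin{abstract}
We study alternating direction implicit (ADI) schemes for the heat equation on the $m$-dimensional cube. For $m\ge3$ it has been an open question whether the classical schemes are unconditionally stable in the maximum norm. We show that they are not, and that this is unavoidable: every steady-state preserving ADI scheme, one-step or multistep and with any number of stages, amplifies some initial value by at least a constant times $(\log(2+\min\{n,\tau/h^2\}))^{m-2}$ within $n$ steps of size $\tau\le 1$ on a grid of width $h$. For a class containing the Douglas and the modified Craig--Sneyd scheme, this is the exact order of growth. The upper bound rests on a kernel estimate which is uniform in all parameters and sums only mixed derivatives of the symbol over the dyadic scales. As an application, we obtain divergence for some continuous initial value, and unconditional convergence under a logarithmic modulus of continuity.
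\end{abstract}

\keywords{ADI schemes, maximum norm, power boundedness, Fourier multipliers, kernel estimates}
\subjclass[2020]{65M12, 65M06, 42B15, 47A60}
\maketitle

\section{Introduction}

This paper is concerned with the maximum norm stability of alternating direction implicit (ADI) schemes for the heat equation in $m$ space dimensions. These schemes replace the linear system of an implicit time step by a sequence of one-dimensional systems, without changing the stationary solutions. They go back to Peaceman--Rachford \cite{PR} and Douglas--Rachford \cite{DR}. The standard scheme in three dimensions is due to Douglas \cite{Do}, and multistep versions were introduced by Douglas--Gunn \cite{DG}. For later variants we refer to Craig--Sneyd \cite{CS}, in 't Hout--Welfert \cite{HW}, and the monograph of Hundsdorfer and Verwer \cite{HV}.

On a cube, the one-dimensional difference operators are symmetric and commute, so stability in $\ell^2$ is read off from a rational function. Pointwise error bounds require stability in the maximum norm, which is more delicate. Without splitting, the matter is settled by resolvent estimates, because $A$-stable rational approximations of bounded analytic semigroups are stable in every Banach space (Palencia \cite{Pa}, Crouzeix--Larsson--Piskarev--Thom\'ee \cite{CLPT}). For ADI schemes, the closest earlier work is that of Gonz\'alez-Pinto, Hairer and Hern\'andez-Abreu \cite{GHH}. For the Douglas scheme and related methods on a grid with $N$ points in each direction, they bounded the $n$-th power of the amplification operator by
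\[ C\min\{\log(1+n),\log N\}^m, \]
and by a constant if $m\le2$. For $m\ge3$ it remained open whether the logarithm can be removed. Gonz\'alez-Pinto and Hern\'andez-Abreu \cite{GH} discuss this gap and prove maximum norm error estimates in spite of it. To our knowledge, neither a uniform bound nor a growing lower bound was known for $m\ge 3$.

Our approach comes from the work of Barraza Mart\'inez, Denk, Hern\'andez Monz\'on and Nau \cite[Section~4]{BDHN} on pseudodifferential operators on the torus. They bound the $L^1$-norm of a resolvent kernel, uniformly in the parameter, by summing by parts with two consecutive orders. As the differences of the symbol have sum zero, the exponential $e^{i\bk\cdot\eta}$ can be replaced by $e^{i\bk\cdot\eta}-1$. In effect, scales on which the symbol is nearly constant cost nothing, and no logarithm is lost. We carry out this argument in each coordinate separately, with the number of steps as the parameter (Theorem~\ref{kernel}). The resulting criterion is akin to the classical quasi-convexity conditions, see \cite{LST}. For the powers of an ADI symbol, the mixed derivative in all variables is concentrated near a set of codimension two in the lattice of dyadic scales. This lowers the exponent from $m$ to $m-2$ (Theorem~\ref{upper}). The same exponent is obtained for commuting operators with a small sectoriality angle in any Banach space (Theorem~\ref{banach}).

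Applied to test kernels, the two estimates also give a converse inequality (Theorem~\ref{converse}). It leads to our main result, Theorem~\ref{main}: for $m\ge3$, time step $\tau\le1$ and mesh width $h$, every ADI scheme in the sense of Definition~\ref{defadi} grows within $n$ steps at least like
\[ \big(\log(2+\min\{n,\tau/h^2\})\big)^{m-2}, \]
and the standard schemes attain this order. Thus the question has a negative answer, and more stages or steps do not help. Maximum norm stability forces $\tau=O(h^2)$, as for explicit schemes. The mechanism is the one behind the logarithmic $L^1$-norms of kernels associated with hyperbolic crosses, see \cite{DTU}. Consequences for the Cauchy problem are drawn in Theorem~\ref{cauchy}.

\section{Alternating direction schemes and their symbols}

Let $m\ge2$, $N\ge2$, $h:=1/N$, $\tau>0$ and $\mu:=\tau N^2$. Positive constants $c,C$ may depend on $m$ and on the scheme, but never on $n$, $N$ or $\tau$. We write $a\asymp b$ for $ca\le b\le Ca$. For $z\in\C^m$ we put $\sigma:=z_1+\dots+z_m$ and $D_j:=z_j\,\partial/\partial z_j$. For $S\subset\{1,\dots,m\}$ we put $z^S:=\prod_{j\in S}z_j$ and $z_S:=(z_j)_{j\in S}$. Products of derivatives and differences, such as $D^S$, are abbreviated in the same way.

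On $\Omega_N:=\{1,\dots,N-1\}^m$, with zero boundary values, consider
\[ A_ju(x):=N^2\big(2u(x)-u(x+e_j)-u(x-e_j)\big),\qquad A:=A_1+\dots+A_m, \]
where $e_j$ is the $j$-th unit vector. For $\nu\in\Omega_N$, the function $\prod_j\sin(\pi\nu_jx_j/N)$ is an eigenvector of $\tau A_j$ with eigenvalue
\[ \lambda(\nu_j):=4\mu\sin^2\frac{\pi\nu_j}{2N}\in[4\tau,4\mu]. \]
We write $\lambda(\nu):=(\lambda(\nu_1),\dots,\lambda(\nu_m))$. For a scalar or matrix-valued function $f$ on $[0,\infty)^m$ we set $\op[f]:=f(\tau A_1,\dots,\tau A_m)$. The symbol $\|\cdot\|$ denotes the maximum norm and the operator norms induced by it.

\begin{definition}\label{defadi}
a) A rational function is called \emph{split} if it has the form $P(z)/(Q_1(z_1)\cdots Q_m(z_m))$ with complex polynomials $P,Q_j$, where no $Q_j$ vanishes on $[0,\infty)$.

b) An \emph{ADI scheme} with $r\ge1$ steps for $u'+Au=F$, with $F$ independent of time, is a recursion
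\[ u^{k+1}=\sum_{i=0}^{r-1}\op[R_i]u^{k-i}+\tau\op[G]F \]
with fixed split functions $R_0,\dots,R_{r-1}$ and $G\not\equiv0$ such that
\begin{equation}\label{steady}
1-R_0-\dots-R_{r-1}=\sigma G.
\end{equation}
Its symbol is the companion matrix $M$ with first row $(R_0,\dots,R_{r-1})$ and ones on the subdiagonal. For $r=1$ we write $R$ instead of $M$. The stability constant is
\[ \Lambda(n,\tau,N):=\max_{0\le k\le n}\|\op[M^k]\|\qquad(n\in\N). \]
\end{definition}

\begin{remark}\label{examples}
Split functions describe what can be computed with a fixed number of applications of the $\tau A_j$ and of one-dimensional solves. Condition \eqref{steady} says that the steady state $A^{-1}F$ is reproduced exactly.

For $\theta>0$ let $\Pi:=\prod_j(1+\theta z_j)$ and $v:=\sigma/\Pi$. The Douglas, the modified Craig--Sneyd and the Hundsdorfer--Verwer scheme (see \cite{HV,HW}) are one-step schemes with the symbols
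\[ R_{\rm D}=1-v,\qquad R_{\rm MCS}=1-v+(\tfrac12-\theta)v^2,\qquad R_{\rm HV}=1-2v+\frac v\Pi+\frac{v^2}2. \]
For our equation, the original Craig--Sneyd scheme reduces to the Douglas scheme, and $R_{\rm D}$ with $\theta=1$ is the Douglas--Rachford scheme. The Douglas--Gunn factorization of a convergent linear multistep method satisfies \eqref{steady} with $G$ a non-zero multiple of $1/\Pi$.
\end{remark}

\begin{definition}\label{defdiss}
Let $g:=\sigma/\prod_j(1+z_j)$ and $\rho:=g(1-g)$. A one-step ADI scheme, or its symbol $R$, is called \emph{dissipative} if $|R|\le1-c\rho$ on $[0,\infty)^m$ for some $c>0$.
\end{definition}

\begin{lemma}\label{standard}
The symbol $R_{\rm D}$ is dissipative for $\theta\ge\frac12$, $R_{\rm MCS}$ for $\theta\ge\frac14$, and $R_{\rm HV}$ for $\theta>\frac12$.
\end{lemma}

\begin{proof}
On $[0,\infty)^m$ we have
\begin{equation}\label{q}
q:=1-\theta v=\Pi^{-1}\Big(1+\sum_{|S|\ge2}\theta^{|S|}z^S\Big)\in[\Pi^{-1},1].
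\end{equation}
Comparison with the case $\theta=1$ gives $vq\asymp\rho$. In the stated ranges of $\theta$,
\begin{align*}
1-R_{\rm D}&=v\ge vq, & 1+R_{\rm D}&\ge2q\ge vq,\\
1-R_{\rm MCS}&\ge v(1-\theta v)=vq, & 1+R_{\rm MCS}&=\tfrac12(2-v)^2+vq,\\
1-R_{\rm HV}&\ge v(2-q-\theta v)=v, & 1+R_{\rm HV}&\ge\tfrac12(2-\theta^{-1})^2>0.
\end{align*}
As the symbols are real and $vq$ is bounded, the claim follows.
\end{proof}

Letting $z_1\to\infty$ with $z_2=\dots=z_m=0$, one sees that the first two ranges are exactly those in which $|R|\le1$, i.e., in which the scheme is unconditionally stable in $\ell^2$.

To describe the symbols near zero and infinity, we cover $(0,\infty)^m$ by the sets
\[ Z_T:=\{z: z_j\ge\tfrac12\ (j\in T),\ 0<z_j\le2\ (j\notin T)\},\qquad T\subset\{1,\dots,m\}. \]
On $Z_T$ we use the coordinates $w_j:=1/z_j$ for $j\in T$ and $w_j:=z_j$ for $j\notin T$. Then $w\in(0,2]^m$ and $D_j=\pm w_j\,\partial/\partial w_j$. For $T=\{1,\dots,m\}$, a split function multiplied by a suitable monomial in $w$ is holomorphic at $w=0$. We call the resulting expansion of the function in powers of $w$ its Laurent series at infinity.

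\begin{lemma}\label{structure}
a) A split function which is bounded on $[0,\infty)^m$ is, for each $T$, a holomorphic function of $w$ near $[0,2]^m$. If it is unbounded, its Laurent series at infinity contains a negative power of some $w_j$.

b) If $G$ is split and $\sigma G$ is bounded, then on $Z_T$
\begin{equation}\label{factor}
\sigma G=\Big(\sum_{i\in T}w^{T\setminus\{i\}}+w^T\sum_{i\notin T}w_i\Big)H_T(w),
\end{equation}
where $H_T$ is holomorphic near $[0,2]^m$.

c) On $Z_T$ we have $\rho\asymp w_1+\dots+w_m$ if $|T|\le1$, and $\rho\asymp\sum_{i\in T}w^{T\setminus\{i\}}$ if $|T|\ge2$.
\end{lemma}

\begin{proof}
a) Consider $P/(Q_1\cdots Q_m)$. If $\deg_{z_j}P>\deg Q_j$ for some $j$, the function is unbounded on a half-line parallel to the $j$-th axis. The lowest power of $w_j$ in its Laurent series is then $\deg Q_j-\deg_{z_j}P<0$. Otherwise it is a linear combination of products $\prod_jz_j^{k_j}/Q_j(z_j)$ with $k_j\le\deg Q_j$, and no factor has a pole in $[0,\infty]$.

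b) Multiplication by $\sigma$ raises the degree of the numerator by one in each variable. By the criterion found in a), $H_T:=z^TG$ is therefore a bounded split function. The bracket in \eqref{factor} equals $\sigma w^T$.

c) We use $\prod_j(1+z_j)\asymp z^T$ and \eqref{q} with $\theta=1$. If $|T|\ne1$, then $1-g\asymp1$ and $g\asymp\sigma w^T$, which gives the claim. If $T=\{i\}$, then $g\asymp1$ and $1-g\asymp w_i(1+z_i\sum_{j\ne i}z_j)=\sum_jw_j$.
\end{proof}

The following functions measure how strongly a symbol depends on the $j$-th variable. On $Z_T$ we set
\[ \epsilon_j:=\begin{cases}
w_j/(w_1+\dots+w_m), & |T|\le1,\\
w_j, & |T|\ge2,\ j\notin T,\\
\sum_{i\in T\setminus\{j\}}z_i\big/\sum_{i\in T}z_i, & |T|\ge2,\ j\in T.
\end{cases} \]
Note that $\epsilon_j\le2$. For $S\ne\emptyset$ and $n\in\N$ let
\[ \Theta_{S,n}:=\min\{n\rho,(n\rho)^{-1}\}\,\min_{j\in S}\epsilon_j. \]
Finally, $\Gamma_S$ is the set of multi-indices $\gamma$ with $\gamma_j\in\{1,2\}$ for $j\in S$ and $\gamma_j=0$ for $j\notin S$.

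\begin{lemma}\label{symbol}
Let $R$ be dissipative. The following estimates hold on each $Z_T$.

a) $|D^\gamma R|\le C_\gamma\,\rho\,\epsilon_j$ whenever $\gamma_j\ge1$.

b) $|D^\gamma(R^n)|\le C\,\Theta_{S,n}$ for $S\ne\emptyset$, $\gamma\in\Gamma_S$ and $n\in\N$.
\end{lemma}

\begin{proof}
a) If $H$ is smooth on $[0,2]^m$ and $\gamma_j\ge1$, then $|D^\gamma H|\le C_\gamma w_j$. With Lemma~\ref{structure} a) and c), this settles the case $|T|\le1$.

Let $|T|\ge2$. By \eqref{factor}, $1-R$ is a sum of terms $w^UH_T$ with $U\subset\{1,\dots,m\}$, and $|D^\gamma(w^UH_T)|\le C_\gamma w^{U\cup\{j\}}$. If $j\notin T$, each of these bounds is at most $C_\gamma\rho w_j$. If $j\in T$, each is at most a constant times
\[ \sum_{i\in T\setminus\{j\}}w^{T\setminus\{i\}}=\epsilon_j\sum_{i\in T}w^{T\setminus\{i\}}\asymp\rho\,\epsilon_j. \]

b) The function $D^\gamma(R^n)$ is a sum of boundedly many terms
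\[ n(n-1)\cdots(n-p+1)\,R^{n-p}\,D^{\gamma^{(1)}}R\cdots D^{\gamma^{(p)}}R, \]
where $1\le p\le\min\{n,2m\}$ and the non-zero multi-indices $\gamma^{(i)}$ add up to $\gamma$. Given $j\in S$, one of them contains $D_j$. By a) and $|R|\le e^{-c\rho}$, the term is bounded by $C\epsilon_j(n\rho)^pe^{-cn\rho}\le C\epsilon_j\min\{n\rho,(n\rho)^{-1}\}$.
\end{proof}

\section{Multipliers of the discrete Laplacian in the maximum norm}

We now bound $\|\op[f]\|$ from above and from below by the mixed variation of $f$ across dyadic scales. For $l\in\Z^m$ let $B_l:=\prod_j[2^{l_j-1},2^{l_j+1}]$, and let $I:=\{i\in\Z:\tau\le2^i\le8\mu\}$. For $f\in C^\infty([0,\infty)^m)$ and $S\subset\{1,\dots,m\}$ we define
\[ [f]_{S,l}:=\max_{\gamma\in\Gamma_S}\sup_{B_l}|D^\gamma f|,\qquad V_S(f):=\max_{l_{S^c}\in I^{S^c}}\ \sum_{l_S\in I^S}[f]_{S,l}. \]
So we sum over the scales of a variable only if $f$ has been differentiated in that variable. In particular, $V_\emptyset(f)\le\sup|f|$. The next theorem is the product version of the kernel estimate in \cite{BDHN}, with the roles of $\Z^m$ and $\T^m=(\R/2\pi\Z)^m$ interchanged.

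\begin{theorem}\label{kernel}
We have $\|\op[f]\|\le C\sum_SV_S(f)$, where $C$ depends only on $m$.
\end{theorem}

\begin{proof}
\textbf{(i)} Let $\chi$ be smooth, with $\chi=0$ on $[0,2]$ and $\chi=1$ on $[4,\infty)$. For $\tilde f:=f\prod_j\chi(z_j/\tau)$ we have $\op[\tilde f]=\op[f]$. Expand $D^\gamma\tilde f$, $\gamma\in\Gamma_S$, by the Leibniz rule. In a term where $f$ is differentiated exactly in the variables of $S'\subset S$, a derivative falls on $\chi(z_j/\tau)$ for every $j\in S\setminus S'$. This leaves at most four values for each of these $l_j$. Hence $V_S(\tilde f)\le C\sum_{S'\subset S}V_{S'}(f)$, and we may assume that $f(z)=0$ whenever some $z_j\le2\tau$.

Put $z(t):=4\mu\sin^2(t/2)$, $b(\xi):=f(z(\xi_1),\dots,z(\xi_m))$ and
\[ K(\bk):=(2\pi)^{-m}\int_{\T^m}e^{i\bk\cdot\xi}b(\xi)\,d\xi\qquad(\bk\in\Z^m). \]
Extend a grid function $u$ to $\Z^m$ so that it is odd and $2N$-periodic in each variable. Since $b$ is even in each variable, testing on the eigenvectors shows $\op[f]u=K*u$. It is therefore enough to estimate $\sum_\bk|K(\bk)|$.

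\textbf{(ii)} Clearly $|K(0)|\le V_\emptyset(f)$. Fix $S\ne\emptyset$ and consider those $\bk$ with $\{j:k_j\ne0\}=S$. Integration by parts gives
\begin{equation}\label{parts}
|K(\bk)|\le\frac{C}{|\bk^S|}\int_{\T^{S^c}}\Big|\int_{\T^S}e^{i\bk\cdot\xi}\,\partial^Sb(\xi)\,d\xi_S\Big|\,d\xi_{S^c}.
\end{equation}
Fix $\xi_{S^c}$. The inner integral vanishes unless $z(\xi_j)>2\tau$ for all $j\notin S$. In that case choose $l_j\in I$ with $z(\xi_j)\in[2^{l_j-1},2^{l_j+1}]$ for $j\notin S$.

Let $\phi$ be smooth and supported in $[\frac12,2]$, with $\sum_{i\in\Z}\phi(2^{-i}t)=1$ for $t>0$. Then
\[ \partial^Sb=\sum_{l_S\in I^S}b_l,\qquad b_l:=\partial^Sb\,\prod_{j\in S}\phi(2^{-l_j}z(\xi_j)). \]
We take $\xi_j\in[-\pi,\pi]$. On the support of $b_l$ we have $|\xi_j|\asymp d_j:=(2^{l_j}/\mu)^{1/2}$ for $j\in S$. On functions of $z(\xi_j)$, the derivative $\partial_{\xi_j}$ acts as $\cot(\xi_j/2)D_j$. Consequently,
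\[ |\partial^{S_1}b_l|\le C\,[f]_{S,l}\prod_{j\in S}d_j^{-1}\prod_{j\in S_1}d_j^{-1}\qquad(S_1\subset S). \]

Take $S_1:=\{j\in S:|k_j|d_j>1\}$. In the variables from $S_1$ we integrate by parts a second time. For $j\in S\setminus S_1$ we use that $b_l$ is odd in $\xi_j$ and so has integral zero in this variable. We may thus replace $e^{ik_j\xi_j}$ by $e^{ik_j\xi_j}-1$, which is $O(|k_j|d_j)$ on the support. The support has measure at most $C\prod_{j\in S}d_j$, and we obtain
\[ \Big|\int_{\T^S}e^{i\bk\cdot\xi}\,b_l\,d\xi_S\Big|\le C\,[f]_{S,l}\prod_{j\in S}\min\{|k_j|d_j,(|k_j|d_j)^{-1}\}. \]
The sum $\sum_{k\ne0}|k|^{-1}\min\{|k|d,(|k|d)^{-1}\}$ is bounded uniformly in $d>0$. Summing over $\bk$ and $l_S$ under the outer integral in \eqref{parts}, we get the bound $CV_S(f)$.
\end{proof}

For the converse, let $f\colon[0,\infty)^m\to\C$ be arbitrary. For $l\in\N_0^m$ with $2^{l_j+1}\le N$ for all $j$, let $\bar f(l)$ be the mean of $f(\lambda(\nu))$ over all $\nu$ with $2^{l_j}\le\nu_j<2^{l_j+1}$. We write $\Delta_j\bar f(l):=\bar f(l+e_j)-\bar f(l)$.

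\begin{theorem}\label{converse}
Let $S\subset\{1,\dots,m\}$. Let $\mathcal L\subset\N_0^m$ be a set of indices with $2^{l_j+2}\le N$ for all $j$, all of which have the same components outside $S$. Then
\[ \sum_{l\in\mathcal L}|\Delta^S\bar f(l)|\le C\|\op[f]\|, \]
where $C$ depends only on $m$.
\end{theorem}

\begin{proof}
In one dimension, let $P_i$ be $2^{-i}$ times the orthogonal projection onto the eigenvectors with $2^i\le\nu<2^{i+1}$. Its entries are
\[ P_i(x,y)=\frac1N\Big[K_i\Big(\frac{\pi(x-y)}N\Big)-K_i\Big(\frac{\pi(x+y)}N\Big)\Big],\quad K_i(\eta):=2^{-i}\sum_{\nu=2^i}^{2^{i+1}-1}\cos\nu\eta. \]
For $0<|\eta|\le\pi$ we have $|K_i(\eta)-1|\le2^{i+1}|\eta|$, and summing the geometric series gives $|K_i(\eta)|\le\pi2^{-i}/|\eta|$. Hence
\[ |K_{i+1}(\eta)-K_i(\eta)|\le C\min\{2^i|\eta|,(2^i|\eta|)^{-1}\}, \]
and the left-hand side vanishes at $\eta=0$. By periodicity it follows that $|P_i(x,y)|\le2/N$ and $\sum_i|P_{i+1}(x,y)-P_i(x,y)|\le C/N$ for all $x,y$.

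Now $\bar f(l)=\tr\big(\op[f]\,(P_{l_1}\otimes\dots\otimes P_{l_m})\big)$. Therefore
\[ \sum_{l\in\mathcal L}|\Delta^S\bar f(l)|\le\frac C{N^m}\sum_{x,y\in\Omega_N}\big|\op[f](x,y)\big|\le C\|\op[f]\|, \]
because $\|\op[f]\|$ is the largest absolute row sum.
\end{proof}

\section{Growth of the powers for alternating direction schemes}

We begin with the upper bound. The box $B_l$ is contained in $Z_T$ for $T:=\{j:l_j\ge0\}$. With this choice of $T$ we put $\Theta_{S,n}(l):=\sup_{B_l}\Theta_{S,n}$. The exponent $m-2$ comes from the following count.

\begin{lemma}\label{count}
Let $S\ne\emptyset$, $I'\subset\Z$ and $J:=\card(I'\cap\N_0)\le\infty$. Uniformly in $l_{S^c}\in\Z^{S^c}$,
\[ \sum_{l_S\in(I')^S}\Theta_{S,n}(l)\le C\big(1+\min\{\log n,J\}\big)^{m-2}. \]
\end{lemma}

\begin{proof}
We split the sum according to $T$ and write $a_j:=|l_j|$ and $\ell:=\log_2n$. On $B_l$ we have $w_j\asymp2^{-a_j}$.

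\textbf{(i)} Let $|T|\le1$ and $a_*:=\min_{1\le j\le m}a_j$. By Lemma~\ref{structure} c), for every $j\in S$,
\[ \Theta_{S,n}(l)\le C2^{-|a_*-\ell|}2^{-(a_j-a_*)}\le C2^{-|a_j-\ell|}. \]
So $\Theta_{S,n}(l)\le C\prod_{j\in S}2^{-|a_j-\ell|/m}$, and this part of the sum is bounded.

\textbf{(ii)} Let $|T|\ge2$. We split further according to distinct indices $p,q\in T$ at which $(a_j)_{j\in T}$ has its largest and second largest entry. With $a:=\sum_{j\in T\setminus\{p\}}a_j$ we have $\rho\asymp2^{-a}$ and $\epsilon_p\le C2^{-(a_p-a_q)}$. Since $\min_{j\in S}\epsilon_j\le C\prod_{j\in S}\epsilon_j^{1/m}$, we get
\[ \Theta_{S,n}(l)\le C\,2^{-|a-\ell|}\prod_{j\in S\setminus T}2^{-a_j/m}\prod_{j\in S\cap\{p\}}2^{-(a_j-a_q)/m}. \]
The sums over $a_j$ for $j\in S\setminus T$, and over $a_p\ge a_q$ if $p\in S$, are bounded and do not affect $a$.

It remains to sum $2^{-|a-\ell|}$ over the variables $a_j\in I'\cap\N_0$ with $j\in(S\cap T)\setminus\{p\}$. There are at most $m-1$ of these variables. So a given value of $a$ occurs at most $(1+\min\{a,J\})^{m-2}$ times, and summation over $a\in\N_0$ completes the proof.
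\end{proof}

\begin{theorem}\label{upper}
Let $R$ be dissipative. Then for all $n\in\N$, $N\ge2$ and $\tau>0$,
\[ \|\op[R^n]\|\le C\big(\log(2+\min\{n,N,\mu\})\big)^{m-2}. \]
\end{theorem}

\begin{proof}
We apply Theorem~\ref{kernel} to $f=R^n$. We have $V_\emptyset(R^n)\le1$. For $S\ne\emptyset$ we use Lemma~\ref{symbol} b) and Lemma~\ref{count} with $I'=I$. As $\mu/\tau=N^2$, we have $\card(I\cap\N_0)\le C\log(2+\min\{N,\mu\})$.
\end{proof}

The bound in terms of $n$ does not depend on the Fourier structure of the model problem. To show this, we replace Theorem~\ref{kernel} by a reproducing formula of Batty, Gomilko and Tomilov \cite{BGT}.

\begin{theorem}\label{banach}
Let $R$ be dissipative. There is $\omega\in(0,\frac\pi2)$ with the following property. Let $L_1,\dots,L_m$ be commuting, bounded and invertible operators on a complex Banach space $E$. Assume that $\zeta-L_j$ is invertible and $\|\zeta(\zeta-L_j)^{-1}\|_{L(E)}\le\kappa$ for all $\zeta\ne0$ with $|\arg\zeta|\ge\omega/2$. Then
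\[ \|R(L_1,\dots,L_m)^n\|_{L(E)}\le C(1+\kappa)^m\big(\log(2+n)\big)^{m-2}\qquad(n\in\N), \]
where $C$ depends only on $R$.
\end{theorem}

\begin{proof}
The functions in Lemma~\ref{structure} a) and b) are holomorphic near $[0,2]^m$. Hence Lemma~\ref{symbol} a) remains true for $|\arg z_j|\le\omega_0$ with some $\omega_0>0$, if $T$, $\rho$ and $\epsilon_j$ refer to the point $(|z_1|,\dots,|z_m|)$. The derivative with respect to $\arg z_j$ is $iD_j$. So $|R|\le1-c\rho+C\omega\rho$ for $|\arg z_j|\le\omega\le\omega_0$. We fix $\omega$ with $C\omega\le c/2$. Then Lemma~\ref{symbol} b) also holds for these $z$.

Let $f$ be a rational function of one variable without poles in the closed sector $|\arg z|\le\omega$, including $0$ and $\infty$. The Poisson formula for a strip gives
\[ Df(z)=\sum_\pm\int_0^\infty\frac{Df(te^{\pm i\omega})}{4\omega\cosh\big(\frac\pi{2\omega}\log\frac zt\big)}\,\frac{dt}t\qquad(z>0). \]
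Integrating against $dz/z$, we obtain with $U(z):=\frac1\pi\arctan(z^{\pi/(2\omega)})$
\begin{equation}\label{repro}
f(z)=f(0)+\sum_\pm\int_0^\infty Df(te^{\pm i\omega})\,U(z/t)\,\frac{dt}t.
\end{equation}
The integral converges locally uniformly for $|\arg z|<\omega$. So \eqref{repro} holds in this sector, and $L_j$ may be substituted for $z$.

For $|\arg z|\le\omega/2$ we have $U(z)-\frac z{2(1+z)}=O(\min\{|z|,|z|^{-1}\})$. The Cauchy integral over the boundary of this sector yields $\|U(L_j/t)\|_{L(E)}\le C(1+\kappa)$ for all $t>0$. For $\omega$ small, $R^n$ is a finite sum of products of functions $f(z_j)$ as above. Applying \eqref{repro} in each variable, we bound the norm in question by
\[ C(1+\kappa)^m\Big(1+\sum_{S\ne\emptyset}\ \sum_{\varsigma\in\{\pm1\}^S}\int_{(0,\infty)^S}\big|D^S(R^n)\big((t_je^{i\varsigma_j\omega})_{j\in S},0_{S^c}\big)\big|\,\frac{dt_S}{t^S}\Big). \]
If $0_{S^c}$ is replaced by positive numbers, each integral is at most $C(\log(2+n))^{m-2}$ by Lemma~\ref{count} with $I'=\Z$. Fatou's lemma gives the same bound at $0_{S^c}$.
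\end{proof}

We turn to the lower bound. From now on, $\tau\le1$ and $w_j=1/z_j$ for all $j$. A vector $s\in(0,1)^m$ will be called a \emph{weight} if its components are linearly independent over $\mathbb Q$. Let $\varphi=\sum c_\alpha w^\alpha\not\equiv0$ be a function holomorphic at $w=0$, possibly divided by a monomial. Among the exponents with $c_\alpha\ne0$, exactly one minimizes $s\cdot\alpha$. We call it the \emph{leading exponent}. For $X\ge1$ and $\delta>0$ let
\[ \mathcal N(X,\delta):=\{\nu\in\N^m:X^{s_j-\delta}\le\tau\nu_j^2\le X^{s_j+\delta}\ (j=1,\dots,m)\}. \]

\begin{lemma}\label{leading}
Let $\alpha$ be the leading exponent of $\varphi$, and let $\delta>0$ be sufficiently small. For large $X$ and $\mu\ge X$, the set $\mathcal N(X,\delta)$ is a non-empty subset of $\Omega_N$. At the points $z=\lambda(\nu)$ with $\nu\in\mathcal N(X,\delta)$,
\[ \varphi(w)=c_\alpha\prod_j(\pi^2\tau\nu_j^2)^{-\alpha_j}\,(1+o(1))\qquad(X\to\infty), \]
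uniformly in $\nu$, $\tau\le1$ and $\mu\ge X$.
\end{lemma}

\begin{proof}
Take $\delta<\min_j\min\{s_j,1-s_j\}$. As $\tau\le1$, the admissible interval for $\nu_j$ has endpoints at least $1$ with ratio $X^\delta$, so it contains an integer. Moreover, $(\nu_j/N)^2=\tau\nu_j^2/\mu\le X^{s_j+\delta-1}\to0$. Hence $\lambda(\nu_j)=\pi^2\tau\nu_j^2(1+o(1))$.

By Taylor's formula with a remainder of high order, $|\varphi-c_\alpha w^\alpha|$ is bounded, for small positive $w$, by a constant times a finite sum of monomials $w^{\alpha'}$ with $s\cdot\alpha'>s\cdot\alpha$. For each of them,
\[ w^{\alpha'-\alpha}\le CX^{-s\cdot(\alpha'-\alpha)+\delta\sum_j|\alpha'_j-\alpha_j|}, \]
which tends to zero if $\delta$ is small.
\end{proof}

\begin{proposition}\label{core}
Let $s$ be a weight, and let $\varphi\not\equiv0$ be holomorphic at $w=0$. Assume that its leading exponent $\alpha$ has exactly $p\ge1$ positive components. Let $f_k\colon[0,\infty)^m\to\C$ satisfy
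\[ f_k(z)=(1-\varphi(w))^k+o(1)\qquad(k\to\infty) \]
uniformly for positive $w$ in a neighbourhood of $0$. Then there are $c>0$ and $k_0$ such that
\[ \|\op[f_k]\|\ge c(\log k)^{p-1}\qquad(k_0\le k\le\mu^{s\cdot\alpha},\ \tau\le1). \]
\end{proposition}

\begin{proof}
\textbf{(i)} Let $S:=\{j:\alpha_j>0\}$ and $\psi:=\frac12\mathbf 1_{[2,4)}-\mathbf 1_{[1,2)}$, and define
\[ \Psi(t):=\int_{[1,4]^S}\exp\Big(-c_\alpha t\prod_{j\in S}y_j^{-2\alpha_j}\Big)\prod_{j\in S}\psi(y_j)\,dy_S. \]
Then $\Psi(0)=0$ and
\[ \Psi'(0)=-c_\alpha\prod_{j\in S}\Big[(4^{-\alpha_j}-1)\int_1^2y^{-2\alpha_j}\,dy\Big]\ne0. \]
Choose $t_0>0$ such that $\Psi$ has no zero in $(0,t_0]$, and fix $i\in S$. Then $|\Psi|\ge c_0>0$ on $[4^{-\alpha_i}t_0,t_0]$.

\textbf{(ii)} Put $X:=k^{1/(s\cdot\alpha)}\le\mu$, and take $\delta$ as in Lemma~\ref{leading}. For $l\in\Z^m$ let
\[ t(l):=k\prod_j(\pi^2\tau4^{l_j})^{-\alpha_j}. \]
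Define $l^0\in\Z^m$ by $X^{s_j}\le\tau4^{l^0_j}<4X^{s_j}$, so that $t(l^0)\asymp1$. For $\delta'>0$, let $\mathcal L$ consist of all $l$ with
\begin{gather*}
l_j=l_j^0\quad(j\notin S),\qquad|l_j-l_j^0|\le\delta'\log X\quad(j\in S\setminus\{i\}),\\
4^{-\alpha_i}t_0<t(l)\le t_0.
\end{gather*}
Given the other components, the last condition holds for exactly one $l_i$, and $|l_i-l_i^0|\le|\alpha|\delta'\log X+C$. Hence $\card\mathcal L\ge(\delta'\log X)^{p-1}$. We fix $\delta'$ so small that, for large $X$,
\[ X^{s_j-\delta}\le\tau4^{l_j}<\tau4^{l_j+2}\le X^{s_j+\delta}\qquad(l\in\mathcal L,\ j=1,\dots,m). \]
In particular, $2^{l_j+2}\le N$, and $l_j\to\infty$ uniformly as $k\to\infty$.

\textbf{(iii)} Let $l\in\mathcal L$ and $2^{l_j}\le\nu_j<2^{l_j+2}$ for all $j$. Then $\nu\in\mathcal N(X,\delta)$. With $y_j:=2^{-l_j}\nu_j$, Lemma~\ref{leading} gives $k\varphi=c_\alpha t(l)\prod_{j\in S}y_j^{-2\alpha_j}+o(1)$ at $\lambda(\nu)$. This quantity is bounded, and so
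\[ f_k(\lambda(\nu))=\exp\Big(-c_\alpha t(l)\prod_{j\in S}y_j^{-2\alpha_j}\Big)+o(1). \]
Up to $o(1)$, the number $\Delta^S\bar f_k(l)$ is therefore a Riemann sum for $\Psi(t(l))$ with mesh widths $2^{-l_j}$. All error terms are uniform in $l$, $\tau$ and $N$. For large $k$ we obtain $|\Delta^S\bar f_k(l)|\ge c_0/2$ for every $l\in\mathcal L$, and Theorem~\ref{converse} gives the assertion.
\end{proof}

We can now answer the stability question.

\begin{theorem}\label{main}
Let $m\ge3$. The following estimates hold for all $n\in\N$, $N\ge2$ and $0<\tau\le1$.

a) Every ADI scheme satisfies
\[ \Lambda(n,\tau,N)\ge c\big(\log(2+\min\{n,\tau/h^2\})\big)^{m-2}. \]

b) Every dissipative scheme, in particular each scheme in Lemma~\ref{standard}, satisfies
\[ \Lambda(n,\tau,N)\asymp\big(\log(2+\min\{n,\tau/h^2\})\big)^{m-2}. \]

c) Let $R$ be dissipative and $0<\beta<m-1$. Then $\|\op[R^n]\|\asymp(\log n)^{m-2}$ whenever $n_0\le n\le(\tau/h^2)^\beta$. Here $n_0$ and the constants depend on $R$ and $\beta$.
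\end{theorem}

\begin{proof}
a) Write $\Lambda:=\Lambda(n,\tau,N)$ and $Y:=\min\{n,\mu\}$. As $\Lambda\ge1$, we may assume that $Y$ is large. Testing on eigenvectors gives
\begin{equation}\label{eigen}
\|M(\lambda(\nu))^k\|\le\Lambda\qquad(0\le k\le n,\ \nu\in\Omega_N).
\end{equation}
We distinguish three cases.

\textbf{(i)} Suppose that some $R_i$ is unbounded on $[0,\infty)^m$. By Lemma~\ref{structure} a), its Laurent series has an exponent $\alpha'$ with a negative component. Choose a weight with $s\cdot\alpha'<0$. The leading exponent $\alpha$ then satisfies $s\cdot\alpha<0$, too. Lemma~\ref{leading} with $X=Y$ and small $\delta$, together with \eqref{eigen} for $k=1$, yields $\Lambda\ge cY^{|s\cdot\alpha|/2}$. This is more than we need.

In the remaining cases $M$ is holomorphic at $w=0$. Let $M_\infty$ be its value there.

\textbf{(ii)} Suppose that $M_\infty$ is not power bounded. With $k_1:=\lfloor\sqrt Y\rfloor$, the Jordan form shows that $B:=\max_{k\le k_1}\|M_\infty^k\|\ge ck_1$. Let $M_*:=M(\lambda(\nu))$ for $\nu=(N-1,\dots,N-1)$. Since $\lambda(N-1)\ge2\mu$, we have $\|M_\infty-M_*\|\le C/Y$. From \eqref{eigen} and
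\[ M_\infty^k=M_*^k+\sum_{i=0}^{k-1}M_*^i(M_\infty-M_*)M_\infty^{k-1-i} \]
we get $B\le\Lambda(1+Ck_1B/Y)$. Hence $\Lambda\ge(B^{-1}+Ck_1/Y)^{-1}\ge c\sqrt Y$.

\textbf{(iii)} Suppose that $M_\infty$ is power bounded. By \eqref{steady} and \eqref{factor} with $T=\{1,\dots,m\}$,
\begin{equation}\label{det}
\det(1-M)=\sigma G=e(w)H(w),\qquad e(w):=\sum_{i=1}^m\prod_{j\ne i}w_j,
\end{equation}
where $H\not\equiv0$ is holomorphic at $0$. So $1$ is an eigenvalue of $M_\infty$. It is semisimple by power boundedness, and the eigenspaces of a companion matrix are one-dimensional. Thus it is a simple eigenvalue, and near $w=0$ we can write
\[ \det(\zeta-M)=(\zeta-\zeta_0(w))\,d(\zeta,w) \]
with holomorphic functions satisfying $\zeta_0(0)=1$ and $d(1,0)\ne0$. Put
\[ \varphi(w):=\frac{1-\zeta_0(w)}2=\frac{e(w)H(w)}{2\,d(1,w)}. \]
Every monomial in the Taylor series of $\varphi$ contains at least $m-1$ different variables.

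The other eigenvalues $\zeta$ of $M_\infty$ satisfy $|\zeta|\le1$ and $\zeta\ne1$, and so $|1+\zeta|<2$. By continuity of the eigenvalues there is $\vartheta<1$ such that
\[ f_k:=\tr\Big[\Big(\frac{1+M}2\Big)^k\Big]=(1-\varphi(w))^k+O(\vartheta^k) \]
uniformly near $w=0$. As $2^{-k}(1+M)^k$ is a convex combination of $M^0,\dots,M^k$, we have $\|\op[f_k]\|\le r\Lambda$ for $k\le n$. Fix any weight $s$, let $\alpha$ be the leading exponent of $\varphi$, and take $k:=\lfloor Y^{\min\{1,s\cdot\alpha\}}\rfloor$. Proposition~\ref{core} applies with $p\ge m-1$ and gives $\Lambda\ge c(\log Y)^{m-2}$.

b) This follows from a) and Theorem~\ref{upper}.

c) The upper bound is contained in Theorem~\ref{upper}. For the lower bound, let $\varphi:=1-R=eH$ as in \eqref{det}. For small positive $w$, dissipativity and Lemma~\ref{structure} c) give $|\varphi|\ge1-|R|\ge c\,e(w)$. Hence $H(0)\ne0$, and for every weight the leading exponent consists of $m-1$ ones and one zero. Choose a weight with $s_j>\beta/(m-1)$ for all $j$. Then $s\cdot\alpha>\beta$, and we apply Proposition~\ref{core} to $f_k=R^k$.
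\end{proof}

Taking $n=\lfloor1/\tau\rfloor$ in a) and b), we obtain the exact step size restriction.

\begin{corollary}\label{cfl}
Let $m\ge3$, and consider a sequence of pairs $(\tau,h)$ with $\tau\to0$. If an ADI scheme is stable in the maximum norm on the time interval $[0,1]$ along this sequence, then $\tau/h^2$ is bounded. For dissipative schemes this condition is also sufficient.
\end{corollary}

\begin{remark}
a) Condition \eqref{steady} cannot be dropped. The locally one-dimensional scheme with symbol $\prod_j(1+z_j)^{-1}$ is a contraction by the discrete maximum principle, but it does not satisfy \eqref{steady}.

b) For multistep schemes, and for one-step schemes which are not dissipative, we claim only the lower bound. Cases (i) and (ii) of the proof show that the growth can be faster than logarithmic.
\end{remark}

We close with the consequences for the Cauchy problem
\begin{equation}\label{heat}
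\partial_tu=\Delta u\quad\text{in }(0,1]\times(0,1)^m,\qquad u(0)=u_0,
\end{equation}
with homogeneous Dirichlet conditions. Let $C_0$ be the space of continuous functions on $[0,1]^m$ which vanish on the boundary. For $u_0\in C_0$ we put $u^n:=\op[R^n]\big(u_0(h\,\cdot)|_{\Omega_N}\big)$. A one-step scheme is called consistent if $G(0)=1$, which holds for all schemes in Lemma~\ref{standard}.

\begin{theorem}\label{cauchy}
Let $m\ge3$, and let the scheme be dissipative and consistent.

a) There is $u_0\in C_0$ such that, for $\tau=h=1/N$, the approximations at time $t=1$ satisfy $\sup_N\|u^N\|=\infty$.

b) Let $u_0\in C_0$ with $|u_0(x)-u_0(y)|=o\big(|\log|x-y||^{2-m}\big)$ uniformly as $|x-y|\to0$, and let $u$ solve \eqref{heat}. Then
\[ \max_{n\tau\le1}\ \max_{x\in\Omega_N}|u^n(x)-u(n\tau,hx)|\to0 \]
as $\tau,h\to0$, without any relation between $\tau$ and $h$.
\end{theorem}

\begin{proof}
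a) Here $n=N=\tau/h^2$, so Theorem~\ref{main} c) with $\beta=1$ gives $\|\op[R^N]\|\to\infty$. Every grid function is the restriction of a function in $C_0$ with the same norm. The claim follows from the uniform boundedness principle.

b) Let $\eta:=\tau+h^2$ and $d:=\lfloor\eta^{-1/(2m+8)}\rfloor<N$. We convolve the odd periodic extension of $u_0$ with a product of Jackson kernels. This yields a sine polynomial $v_0$ of degree at most $d$ in each variable, with coefficients bounded by $C\|u_0\|$, such that $\|u_0-v_0\|=o(|\log\eta|^{2-m})$. For $n\tau\le1$ we have $\min\{n,N\}\le2/\eta$. By Theorem~\ref{upper} and the maximum principle for \eqref{heat}, the contribution of $u_0-v_0$ to the error tends to zero.

For the frequencies $\nu$ of $v_0$ we have $\lambda(\nu_j)=\pi^2\tau\nu_j^2+O(\tau h^2d^4)$. Consistency gives $R(z)=1-\sigma+O(|z|^2)$ near $0$, and therefore
\[ \big|R(\lambda(\nu))-e^{-\pi^2\tau|\nu|^2}\big|\le C\tau\eta d^4. \]
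Both numbers have modulus at most one, so their $n$-th powers differ by at most $C\eta d^4$. The contribution of $v_0$ to the error is thus at most $C\|u_0\|\,\eta\, d^{m+4}\le C\|u_0\|\,\eta^{1/2}$, which tends to zero.
\end{proof}

\end{document}
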